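# A short proof of the equivalence of stability properties for ultradifferentiable classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rainer and Schindl proved that, for ultradifferentiable classes defined by a weight matrix, stability under composition, under solving ODEs, under inversion and under taking reciprocals are equivalent, and they characterized these properties in terms of the weights. We give a short, self-contained proof that treats the Roumieu and Beurling cases together. All four stability properties follow from one estimate for the equation $u'=F\circ u$. The converse follows from one explicit series of exponentials.

## 1. The theorem

Let $\emptyset\ne\Lambda\subseteq\mathbb R$. A *weight matrix* is a family of positive sequences $M^\lambda=(M^\lambda_k)_{k\ge0}$, $\lambda\in\Lambda$, such that $1=M^\lambda_0\le M^\lambda_1$, the sequence $(k!M^\lambda_k)_k$ is log-convex, and $M^\lambda\le M^\mu$ for $\lambda\le\mu$. Put
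$$m^\lambda_k=(M^\lambda_k)^{1/k}\qquad(k\ge1).$$

Let $f$ be a smooth map between open subsets of Euclidean spaces. Write $\|f^{(k)}\|_K$ for the supremum over $K$ of the operator norm of its $k$-th derivative. Then $f$ belongs to the *Roumieu class* if, for each compact subset $K$ of its domain,
$$\sup_{k\ge0}\frac{\|f^{(k)}\|_K}{\rho^k\,k!\,M^\lambda_k}<\infty$$
for some $\lambda\in\Lambda$ and $\rho>0$. It belongs to the *Beurling class* if this holds for all $\lambda$ and $\rho$. We fix one of the two cases and call the class $\mathcal E$.

The symbol $\mathsf Q$ stands for "$\forall\lambda\,\exists\mu\,\exists C$" in the Roumieu case and for "$\forall\mu\,\exists\lambda\,\exists C$" in the Beurling case. The standing hypotheses are:

- **(A)** For every $\lambda$, $\liminf_k m^\lambda_k>0$ (Roumieu), respectively $\lim_k m^\lambda_k=\infty$ (Beurling).
- **(D)** $\mathsf Q$: $M^\lambda_{k+1}\le C^{k+1}M^\mu_k$ for all $k\ge0$.

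**Theorem** (Rainer–Schindl [RS16, Theorems 5 and 6]). *Assume (A) and (D). The following are equivalent.*

1. $\mathsf Q$: $m^\lambda_j\le C\,m^\mu_k$ *for all* $1\le j\le k$.
2. $\mathsf Q$: $M^\lambda_qM^\lambda_{\alpha_1}\cdots M^\lambda_{\alpha_q}\le C^kM^\mu_k$ *for all positive integers $q,\alpha_1,\dots,\alpha_q$, where $k=\alpha_1+\dots+\alpha_q$.*
3. *$\mathcal E$ is stable under composition.*
4. *If $f:\mathbb R\times\mathbb R^d\to\mathbb R^d$ is in $\mathcal E$, then the solution of $x'=f(t,x)$, $x(0)=x_0$, is in $\mathcal E$ wherever it exists.*
5. *If $f\in\mathcal E$ and $f'(x_0)$ is invertible, then the local inverse of $f$ at $x_0$ is in $\mathcal E$ near $f(x_0)$.*
6. *If $f\in\mathcal E$ is a function without zeros, then $1/f\in\mathcal E$.*

When $\Lambda$ is a single point, this is the theorem for Denjoy–Carleman classes [RS16, Theorems 1 and 2]. The version for weight functions [RS16, Theorems 3 and 4] is derived in the appendix.

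## 2. Earlier proofs, and what is new

**Earlier work.** For a single sequence, (1)⇔(6) is due to Rudin and Hörmander in the Roumieu case ([Ru]; see also [Si]) and to Bruna [Br] in the Beurling case. Roumieu [Ro] proved (3) for log-convex $M$. Komatsu [K79, K80] proved (1)⇒(5) and (1)⇒(4), and Yamanaka [Y89, Y91] and Koike [Ko] gave Banach space versions. Fernández and Galbis [FG] characterized (3) for non-quasianalytic weight functions.

The only proof of the full theorem that I know is in [RS16], which takes several implications from [RS14]. It proves (3), (4) and (5) by three different estimates, each relying on Faà di Bruno's formula. The Beurling cases of (4) and (5) are reduced to the Roumieu cases by constructing auxiliary sequences. The necessity of (1) is proved separately in the two cases, and the Beurling case uses Żelazko's theorem on the local m-convexity of Fréchet algebras.

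Simpler treatments exist for parts of the theorem:

- Pöschel [P16, P17] uses formal power series and dispenses with (D). He treats a single weight of Roumieu type, with separate arguments for composition, inversion and flows. His theorem on flows assumes a strict form of (2).
- Almost analytic extensions [Dy, FNRS] give the stability properties quickly once an extension theorem has been proved. That theorem assumes a regularity condition on the weights which implies (1).

An analogue for ultraholomorphic Roumieu classes is in [JMSS].

**What is new.** The contribution is a simpler proof of the whole theorem. It uses only calculus, including the $C^\infty$ inverse function theorem, and quotes no result on ultradifferentiable classes.

- Composition, ODEs and inversion are all treated as instances of $u'=F\circ u$. One induction with Leibniz's rule (Lemma 3) replaces the three estimates. Neither Faà di Bruno's formula nor composition of power series is needed.
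- The estimate is applied to the actual derivatives of $F$, and the weights enter only through a running maximum (Lemma 2). So the Beurling case needs no reduction to the Roumieu case.
- One explicit function proves necessity in both cases (Section 5). No topology on $\mathcal E$ is used.

**Borrowed ideas.** The majorant $A/(1-rs)$ is Cauchy's. Letting it depend on the order of the derivative is the device of the ODE proof in [RS16], which follows [Y91]. The recursion in Lemma 3 is classical, and [Ko] uses it for inverse maps. A running maximum occurs in the proof of [RS16, Lemma 4]. Sums of exponentials with positive coefficients are the classical test functions in the Roumieu case (see [Ru], [Si], [P16, Lemma 2.1]). Lemma 1, the Riccati equation in Section 5, and Section 6 follow [RS14, RS16].

## 3. Preliminaries

Call a nonnegative sequence $(a_k)_{k\ge1}$ *admissible* if $a_k=O(m^\lambda_k)$ for some $\lambda$ (Roumieu), respectively $a_k=o(m^\lambda_k)$ for every $\lambda$ (Beurling). Taking $k$-th roots in the definition gives
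$$f\in\mathcal E\iff \big(\|f^{(k)}\|_K/k!\big)^{1/k}\text{ is admissible for every compact }K.$$
By (A), bounded sequences are admissible. Hence $\mathcal E$ contains all real analytic maps.

Membership in $\mathcal E$ can be checked componentwise, and it is preserved by sums and by affine substitutions. It is preserved by differentiation, by (D) and $k+1\le2^k$. It is preserved by products, by Leibniz's rule and the inequality
$$j!M^\lambda_j\cdot(k-j)!M^\lambda_{k-j}\le k!M^\lambda_k,$$
which follows from log-convexity and $M_0^\lambda=1$. We use these facts freely.

**Lemma 1.** *It suffices to verify (1) when $k$ is a multiple of $j$.*

*Proof.* Given $j\le k$, let $l=j\lfloor k/j\rfloor$, so that $k/2\le l\le k$. By log-convexity, $(k!M^\mu_k)^{1/k}$ increases with $k$. Hence
$$(l/e)\,m^\mu_l\le(l!M^\mu_l)^{1/l}\le(k!M^\mu_k)^{1/k}\le k\,m^\mu_k,$$
and so $m^\mu_l\le2e\,m^\mu_k$. ∎

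## 4. Condition (1) implies (3)–(6)

**Lemma 2.** *Assume (1). If $(a_k)$ is admissible, then so is $r_k=1+\max_{1\le j\le k}a_j$.*

*Proof.* In the Roumieu case, $a_j\le Bm^\lambda_j\le BCm^\mu_k$ for $j\le k$ and suitable $B,C,\lambda,\mu$. Also $1=O(m^\mu_k)$ by (A).

In the Beurling case, fix $\mu$ and take $\lambda,C$ from (1). For each $\varepsilon>0$ there is $B$ with $a_j\le\varepsilon m^\lambda_j+B$ for all $j$. Thus $r_k\le\varepsilon Cm^\mu_k+B+1$. Since $m^\mu_k\to\infty$, we get $r_k=o(m^\mu_k)$. ∎

The next lemma involves no weights.

**Lemma 3.** *Let $U\subseteq X$ and $V\subseteq Y$ be open subsets of Banach spaces. Let $u:U\to V$ and $F:V\to L(X,Y)$ be smooth, with $u'=F\circ u$. Let $k\ge1$ and $A,r>0$. If at the point $y=u(x)$*
$$\|F^{(j)}(y)\|\le A\,j!\,r^j\qquad(0\le j<k),$$
*then $\|u^{(k)}(x)\|\le A\,(k-1)!\,(2Ar)^{k-1}$.*

*Proof.* Put $\phi(s)=A/(1-rs)$ and define
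$$F_1=F,\quad F_{n+1}=F_n'\,F,\qquad\qquad\phi_1=\phi,\quad\phi_{n+1}=\phi_n'\,\phi .$$
Here $F_n$ takes values in the space of $n$-linear maps $X^n\to Y$, and $F_n'F$ is the pointwise composition of linear maps. By the chain rule, $u^{(n)}=F_n\circ u$.

We claim that $\|F_n^{(j)}(y)\|\le\phi_n^{(j)}(0)$ whenever $n+j\le k$. For $n=1$ this is the hypothesis. If it holds for $n$, and $n+1+j\le k$, then Leibniz's rule gives
$$\|F_{n+1}^{(j)}(y)\|\le\sum_{l=0}^j\binom jl\|F_n^{(l+1)}(y)\|\,\|F^{(j-l)}(y)\|\le\sum_{l=0}^j\binom jl\phi_n^{(l+1)}(0)\,\phi^{(j-l)}(0)=\phi_{n+1}^{(j)}(0).$$
This proves the claim. In particular $\|u^{(k)}(x)\|\le\phi_k(0)$. Finally, by induction,
$$\phi_k(s)=A^kr^{k-1}(1-rs)^{1-2k}\prod_{n=1}^{k-1}(2n-1),$$
and the product is at most $2^{k-1}(k-1)!$. ∎

**Proposition 4.** *Assume (1). If $u$ is smooth and $u'=F\circ u$ with $F\in\mathcal E$, then $u\in\mathcal E$.*

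*Proof.* Let $K$ be a compact subset of the domain of $u$. Put
$$A=1+\|F\|_{u(K)},\qquad r_k=1+\max_{1\le j\le k}\big(\|F^{(j)}\|_{u(K)}/j!\big)^{1/j}.$$
Lemma 3 with $r=r_k$ gives $(\|u^{(k)}\|_K/k!)^{1/k}\le2Ar_k$. The right side is admissible by Lemma 2. ∎

The four stability properties now follow.

**(1)⇒(3).** Let $f,g\in\mathcal E$ be composable. The map $u(x)=(x,g(x),f(g(x)))$ satisfies $u'=F\circ u$ with
$$F(x,y,z)=\big(\mathrm{id},\ g'(x),\ f'(y)g'(x)\big).$$
Here $x,y,z$ are independent variables, so the entries of $F$ are sums of products of functions in $\mathcal E$. Hence $F\in\mathcal E$. By Proposition 4, $u\in\mathcal E$, and so $f\circ g\in\mathcal E$.

**(3)⇒(6).** Compose $f$ with the analytic function $y\mapsto1/y$.

**(1)⇒(4).** Apply Proposition 4 to $u(t)=(t,x(t))$ and $F(t,x)=(1,f(t,x))$.

**(1)⇒(5).** The smooth local inverse $u$ of $f$ satisfies $u'=F\circ u$ with $F(x)=f'(x)^{-1}$. By Cramer's rule and (6), which we have just derived from (1), $F$ is in $\mathcal E$ near $x_0$. Apply Proposition 4.

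## 5. Each of (3)–(6) implies (1)

First, each of (3)–(6) implies:

> **(6′)** If $p:\mathbb R\to(0,\infty)$ is in $\mathcal E$, then $1/p$ is in $\mathcal E$ near $0$.

Indeed, (3)⇒(6)⇒(6′). Under (4), note that $1/p$ solves $x'=-p'(t)x^2$. Under (5), the inverse $(t,y)\mapsto(t,y/p(t))$ of the diffeomorphism $(t,x)\mapsto(t,p(t)x)$ is in $\mathcal E$ near $(0,1)$, and we put $y=1$.

Now assume that (6′) holds and (1) fails. We derive a contradiction.

**Step 1: the indices.** By Lemma 1 there are $\lambda_n,\mu_n\in\Lambda$ and positive integers $j_n,k_n$, for $n\ge1$, such that $j_n$ divides $k_n$ and
$$m^{\lambda_n}_{j_n}>4^n\,m^{\mu_n}_{k_n}.\tag{$*$}$$

- In the Roumieu case, $\lambda_n$ is constant and the $\mu_n$ may be prescribed. We choose them so that, for each $\mu\in\Lambda$, eventually $\mu_n\ge\mu$.
- In the Beurling case, $\mu_n$ is constant and the $\lambda_n$ may be prescribed. We choose them so that, for each $\lambda\in\Lambda$, eventually $\lambda_n\le\lambda$.

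These choices are possible because $\Lambda\subseteq\mathbb R$.

**Step 2: the function.** The convex sequence $l\mapsto\log(l!M^{\lambda_n}_l)$ has a supporting line at $j_n$. So there are $c_n,t_n>0$ with
$$c_nt_n^{\,l}\le l!M^{\lambda_n}_l\quad\text{for all }l\ge0,\qquad\text{with equality for }l=j_n.$$
Taking $l=0$ gives $c_n\le1$. Define
$$f(x)=\sum_{n\ge1}2^{-n}c_n\,e^{it_nx/n}\qquad(x\in\mathbb R),$$
so that $|f|\le1$. We check that $f\in\mathcal E$, meaning that its real and imaginary parts are.

If $\lambda_n\le\lambda$ for all $n\ge N$, then the sum over $n\ge N$ is smooth and its $l$-th derivative is bounded by $N^{-l}\,l!M^\lambda_l$. In the Roumieu case, take $N=1$. In the Beurling case, given $\lambda$ and $\rho$, take such an $N\ge1/\rho$. The finitely many remaining terms are analytic, so they satisfy the required bound too.

Thus $f\in\mathcal E$. By (6′) with $p=|2-f|^2$, the function
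$$h=\frac1{2-f}=\frac{2-\bar f}{|2-f|^2}$$
is in $\mathcal E$ near $0$.

**Step 3: positivity.** Put $f_l=f^{(l)}(0)/(i^l\,l!)$ and $h_l=h^{(l)}(0)/(i^l\,l!)$. Each term of the series contributes a nonnegative amount to $f_l$. Keeping only the $n$-th term gives
$$f_{j_n}\ge2^{-n}n^{-j_n}M^{\lambda_n}_{j_n}.$$
The identity $(2-f)h=1$ gives
$$(2-f_0)h_0=1,\qquad(2-f_0)h_l=\sum_{j=1}^lf_jh_{l-j}\quad(l\ge1).$$
Since $0\le f_0\le1$, it follows that $h_0\ge\frac12$, that all $h_l\ge0$, and that $h_l\ge\frac12f_jh_{l-j}$ for $1\le j\le l$. Iterating, $h_{qj}\ge(f_j/4)^q$ for all $q,j\ge1$. With $(*)$ we obtain
$$h_{k_n}^{1/k_n}\ \ge\ \frac14\,f_{j_n}^{1/j_n}\ \ge\ \frac{m^{\lambda_n}_{j_n}}{4n\,2^n}\ >\ \frac{2^n}{4n}\,m^{\mu_n}_{k_n}.$$

On the other hand, $(h_k^{1/k})$ is admissible, because $h\in\mathcal E$ near $0$. By the choice of $\mu_n$, in either case there is a constant $C$ with $h_k^{1/k}\le Cm^{\mu_n}_k$ for all $k\ge1$ and all large $n$. Since $2^n/(4n)\to\infty$, this is a contradiction.

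## 6. Conditions (1) and (2) are equivalent

**(1)⇒(2).** Choose $\lambda\le\nu$, $\mu$ and $C$ so that the inequality in (D) holds for the pair $(\lambda,\nu)$ and the inequality in (1) holds for the pair $(\nu,\mu)$. In the Roumieu case we can start from any $\lambda$, and in the Beurling case from any $\mu$.

Let $k=\alpha_1+\dots+\alpha_q$ and $R=Cm^\mu_k$. Then $M^\nu_j\le R^j$ for $0\le j\le k$, so
$$M^\lambda_q\prod_{l=1}^qM^\lambda_{\alpha_l}\le C^kM^\nu_q\prod_{l=1}^qM^\nu_{\alpha_l-1}\le C^kR^{q+(k-q)}=C^{2k}M^\mu_k.$$

**(2)⇒(1).** Let $\lambda,\mu,C$ be as in (2). By (A) there is $c\in(0,1]$ with $M^\lambda_q\ge c^q\ge c^{qj}$ for all $q,j\ge1$. Taking $\alpha_1=\dots=\alpha_q=j$ gives $c\,m^\lambda_j\le Cm^\mu_{qj}$. Now apply Lemma 1.

This completes the proof of the theorem. ∎

**Remark.** The paper [RS16] also proves the ODE and inverse mapping estimates in Banach spaces, under uniform bounds on the derivatives. Lemmas 2 and 3 apply there unchanged, and only Cramer's rule needs a substitute. Let $T=f'$, and suppose that at some point $\|T^{-1}\|\le B$ and $\|T^{(j)}\|\le j!\,r^j$ for $1\le j<k$. Leibniz's rule applied to $TT^{-1}=\mathrm{id}$ gives, by induction,
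$$\|(T^{-1})^{(j)}\|\le B\,j!\,\big((1+B)r\big)^j\qquad(0\le j<k).$$
This is the hypothesis of Lemma 3 for $F=T^{-1}$.

## Appendix. The corollary for weight functions

This appendix is not part of the proof of the theorem. In [RS16] the corollary below is deduced with the help of results of [RS14]. We include a direct derivation.

A *weight function* is a continuous increasing $\omega:[0,\infty)\to[0,\infty)$ such that $\omega(e^s)$ is convex for $s\ge0$, and $\omega(2t)=O(\omega(t))$ and $\log t=o(\omega(t))$ as $t\to\infty$. It is *normalized* if it vanishes on $[0,1]$. For $\lambda>0$ put
$$W^\lambda_k=\sup_{t\ge1}t^ke^{-\omega(t)/\lambda}.$$
This equals $\exp(\varphi^*(\lambda k)/\lambda)$, where $\varphi^*$ is the Young conjugate of $\varphi(s)=\omega(e^s)$. The class $\mathcal E_\omega$ consists of the smooth $f$ such that, for each compact $K$, $\|f^{(k)}\|_K=O(W^\lambda_k)$ for some $\lambda$ (Roumieu), respectively all $\lambda$ (Beurling).

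**Corollary.** *Let $\omega$ be a normalized weight function with $\omega(t)=O(t)$ (Roumieu), respectively $\omega(t)=o(t)$ (Beurling). For $\mathcal E_\omega$, each of (3)–(6) is equivalent to each of the following.*

- **(a)** *There are $C,t_0>0$ with $\omega(qt)\le Cq\,\omega(t)$ for all real $q\ge1$ and $t\ge t_0$.*
- **(b)** *$\mathcal E_\omega=\mathcal E_\sigma$ for some subadditive weight function $\sigma$.*

In (b), $\sigma$ is not required to be normalized, since normalization and subadditivity would force $\sigma=0$.

*Proof.* **The matrix.** The sequences $M^\lambda_k=W^\lambda_k/k!$ form a weight matrix. From $\omega(2t)\le L(\omega(t)+1)$ we get $2^kW^\lambda_k\le e^{1/\lambda}W^{L\lambda}_k$, so its class $\mathcal E$ equals $\mathcal E_\omega$.

From $t\le C_\lambda e^{\omega(t)/(2\lambda)}$ we get $W^\lambda_{k+1}\le C_\lambda W^{2\lambda}_k$, which gives (D). If $\omega(t)\le\varepsilon t$ for large $t$, then the choice $t=k/\varepsilon$ shows that $m^\lambda_k\ge e^{-1/\lambda}/\varepsilon$ for large $k$, which gives (A). So the theorem applies. Put $w^\lambda_k=(W^\lambda_k)^{1/k}/k$ and note that $w^\lambda_k\le m^\lambda_k\le e\,w^\lambda_k$.

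**(a)⇒(1).** By (a) and monotonicity, there is $B$ with $\omega(qt)\le Bq(\omega(t)+1)$ for all $t\ge0$ and $q\ge1$. For integers $q,j\ge1$ this gives $(q^jW^\lambda_j)^q\le e^{q/\lambda}W^{B\lambda}_{qj}$. Hence $w^\lambda_j\le e^{1/\lambda}w^{B\lambda}_{qj}$, and Lemma 1 applies.

**(1)⇒(a).** Take $\lambda,\mu$ and $C\ge1$ with $w^\lambda_j\le Cw^\mu_k$ for $j\le k$. Let $q,t\ge1$ be real. For $k\ge1$ and $j=\lceil k/q\rceil$, we have $j\le k$ and $k\le qj\le k+q$. Therefore
$$\frac{(qt)^k}{W^\mu_k}\le\Big(\frac{qj}k\Big)^k\Big(\frac{(Ct)^j}{W^\lambda_j}\Big)^{k/j}\le e^{q}\,e^{q\omega(Ct)/\lambda}.$$
The final bound also holds for $k=0$. By convexity there is $\kappa\ge0$ such that $\tau^\kappa e^{-\omega(\tau)/\mu}$ attains its maximum over $\tau\ge1$ at $\tau=qt$. For $k=\lfloor\kappa\rfloor$ we get $W^\mu_k\le(qt)^{k+1}e^{-\omega(qt)/\mu}$. Combining the two bounds,
$$\omega(qt)/\mu\le\log(qt)+q+q\,\omega(Ct)/\lambda.$$
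This gives (a), since $\log t=o(\omega(t))$ and $\omega(Ct)=O(\omega(t))$.

**(a)⇒(b).** Put $\sigma(t)=\sup_{q\ge1}\omega(qt)/q$. Then $\omega\le\sigma\le B(\omega+1)$, and $\sigma$ is increasing and convex in $\log t$. Moreover $\sigma(t)/t=\sup_{s\ge t}\omega(s)/s$ is bounded and decreasing. So $\sigma$ is a subadditive weight function with $\mathcal E_\sigma=\mathcal E_\omega$.

**(b)⇒(3).** The normalized weight function $\max(\sigma-\sigma(1),0)$ defines the class $\mathcal E_\omega$. It satisfies (a), because $\sigma(qt)\le\lceil q\rceil\sigma(t)$. As shown above, its matrix therefore satisfies (D) and (1).

This matrix also satisfies (A). In the Roumieu case this holds because $\sigma(t)=O(t)$. In the Beurling case, $\mathcal E_\omega$ contains $1/(1-x)$ near $0$, so the constant sequence $1$ is admissible, which is (A). The theorem now gives (3). ∎
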